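\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A short proof of the Morris type recurrence formula for the root system $C_{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Lecouvey's Morris type recurrence for the Kostka-Foulkes polynomials of type $C_{n}$ directly from their definition. The proof groups a sum into Weyl group orbits and then moves one character across a scalar product. It needs neither a Pieri rule nor a sign reversing involution on tableaux.
\end{abstract}

\section{Introduction}

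Kostant's formula writes a weight multiplicity of a simple Lie algebra as an alternating sum of values of a partition function. If each partition into $k$ positive roots is counted with weight $q^{k}$, this function becomes a polynomial $\mathcal{P}_{q}$, and the multiplicity becomes Lusztig's $q$-analogue \cite{Lu}
\[
K_{\lambda,\mu}(q)=\sum_{\sigma\in W}(-1)^{l(\sigma)}\mathcal{P}_{q}(\sigma(\lambda+\rho)-(\mu+\rho)),
\]
also called a Kostka-Foulkes polynomial. In type $A$ these polynomials obey a recurrence on the rank due to Morris \cite{Mo}, on which Lascoux and Sch\"{u}tzenberger based their charge formula \cite{LS}.

The analogous recurrence for type $C_{n}$ is Theorem 3.2.1 of Lecouvey's paper \cite{L1}. He proves it in three stages. He first extracts an explicit Pieri rule from the Kashiwara-Nakashima crystals. He then uses a result of Nelsen and Ram \cite{NR} on the composition of raising operators, together with the Schur expansion of the Hall-Littlewood functions of rank $n-1$, to reach a sum indexed by row tableaux. Finally he cancels terms by a pairing defined in three cases, and matches the remaining terms with the inequalities of the Pieri rule. The orthogonal types are treated along the same lines in \cite{L2}. The paper \cite{L1} also conjectures a charge formula in type $C_{n}$. We do not consider that conjecture here; see \cite{DGT} for the case of rows and \cite{CKL} for another positive formula.

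Our purpose is to prove Lecouvey's recurrence, in full, by a computation of a few lines. We write $K_{\lambda,\mu}(q)$ as the scalar product of a fixed series with the Weyl numerator $a_{\lambda+\rho}$. The positive roots of $C_{n}$ outside $C_{n-1}$ multiply this series by characters of symmetric powers. Multiplication by such a character is self-adjoint, so we may let it act on the Weyl numerator instead. There it produces exactly the tensor product occurring in the recurrence, and we never need to know how this product decomposes.

The ingredients are classical. Splitting off the roots outside a Levi subsystem, and using the symmetry of their contribution, is the method of Shimozono and Weyman \cite[Section 2]{SW} in type $A$. Theirs is the closest argument we know. It goes through a factorization of Demazure operators, the Schur expansion in lower rank and a reciprocity for tensor product multiplicities; the scalar product lets us omit these three steps. The same splitting is used for any Levi subalgebra in \cite[Theorem 3.1]{L4}, where the coefficients obtained are alternating sums over the Weyl group. Grouping by orbits is the usual device behind the Brauer-Klimyk formula \cite[\S 24]{Hu}. Our contribution is the way these ideas are combined. From representation theory we use only complete reducibility and Weyl's character formula.

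Section \ref{sec_back} fixes the notation and contains two elementary lemmas. In Section \ref{sec_morris} we prove the recurrence and read off its coefficients.

\section{Background\label{sec_back}}

\subsection{Kostka-Foulkes polynomials for type $C_{n}$}

We follow the conventions of \cite{L1}, without the bars on the indices. The weights of $sp_{2n}$ are the vectors $\beta=(\beta_{n},\ldots,\beta_{1})=\sum\beta_{i}\varepsilon_{i}$ of $P_{n}=\mathbb{Z}^{n}$. The set $P_{n}^{+}$ of dominant weights is defined by $\beta_{n}\geq\cdots\geq\beta_{1}\geq0$. We have
\[
R_{n}^{+}=\{\varepsilon_{i}\pm\varepsilon_{j}\mid1\leq j<i\leq n\}\cup\{2\varepsilon_{i}\mid1\leq i\leq n\},\qquad\rho=(n,\ldots,1).
\]
The Weyl group $W_{n}$ consists of the signed permutations of the coordinates, and $(-1)^{l(\sigma)}=\det\sigma$. For any $\beta\in P_{n}$ put $x^{\beta}=x_{n}^{\beta_{n}}\cdots x_{1}^{\beta_{1}}$ and
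\[
a_{\beta}=\sum_{\sigma\in W_{n}}(-1)^{l(\sigma)}x^{\sigma(\beta)},\qquad s_{\beta}=\frac{a_{\beta+\rho}}{a_{\rho}}.
\]
Clearly $a_{\sigma(\beta)}=(-1)^{l(\sigma)}a_{\beta}$. Weyl's formula \cite[\S 24.3]{Hu} says that for $\lambda\in P_{n}^{+}$, $s_{\lambda}$ is the character of the irreducible module $V(\lambda)$ of highest weight $\lambda$.

We work in the ring $\mathbb{A}_{n}=\mathbb{Z}[x_{1}^{\pm1},\ldots,x_{n}^{\pm1}][[q]]$. Every infinite sum below is finite in each degree in $q$, so it can be rearranged freely. Set
\[
\Delta=\prod_{\alpha\in R_{n}^{+}}\frac{1}{1-qx^{\alpha}}=\sum_{\beta\in P_{n}}\mathcal{P}_{q}(\beta)x^{\beta}.
\]

\begin{definition}
For $\lambda,\mu\in P_{n}^{+}$, the Kostka-Foulkes polynomial $K_{\lambda,\mu}(q)$ and the Hall-Littlewood function $Q_{\mu}$ are
\begin{align*}
K_{\lambda,\mu}(q)  &  =\sum_{\sigma\in W_{n}}(-1)^{l(\sigma)}\mathcal{P}_{q}(\sigma(\lambda+\rho)-(\mu+\rho)),\\
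Q_{\mu}  &  =\sum_{\beta\in P_{n}}\mathcal{P}_{q}(\beta)s_{\mu+\beta}.
\end{align*}
\end{definition}

\noindent The second formula is the definition $Q_{\mu}=\bigl(\prod_{\alpha}(1-qR_{\alpha})^{-1}\bigr)s_{\mu}$ of \cite{L1}, with the product of raising operators expanded.

For $F=\sum F_{\beta}x^{\beta}$ and $G=\sum G_{\beta}x^{\beta}$ in $\mathbb{A}_{n}$, put $\langle F,G\rangle=\sum F_{\beta}G_{\beta}\in\mathbb{Z}[[q]]$. The two definitions then read
\begin{equation}
K_{\lambda,\mu}(q)=\langle x^{\mu+\rho}\Delta,a_{\lambda+\rho}\rangle,\qquad Q_{\mu}=\sum_{\beta\in P_{n}}\langle x^{\mu+\rho}\Delta,x^{\beta}\rangle s_{\beta-\rho}. \label{def}
\end{equation}

\begin{lemma}
\label{lem_orbit}Let $(f_{\beta})_{\beta\in P_{n}}$ be Laurent polynomials over $\mathbb{Z}$, in any variables, such that $f_{\sigma(\beta)}=(-1)^{l(\sigma)}f_{\beta}$ for all $\sigma\in W_{n}$. Then for any $F\in\mathbb{A}_{n}$
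\[
\sum_{\beta\in P_{n}}\langle F,x^{\beta}\rangle f_{\beta}=\sum_{\gamma\in P_{n}^{+}}\langle F,a_{\gamma+\rho}\rangle f_{\gamma+\rho}.
\]
\end{lemma}

\begin{proof}
If $\beta$ has a zero coordinate, or two coordinates of equal absolute value, it is fixed by a reflection and so $f_{\beta}=0$. Any other $\beta$ equals $\sigma(\gamma+\rho)$ for a unique pair $(\sigma,\gamma)\in W_{n}\times P_{n}^{+}$, found by sorting the absolute values of its coordinates. Its term on the left is $\langle F,(-1)^{l(\sigma)}x^{\sigma(\gamma+\rho)}\rangle f_{\gamma+\rho}$. Now sum over $\sigma$.
\end{proof}

\subsection{Row characters and tensor products}

For $r\geq0$ write $(r)_{n}=(r,0,\ldots,0)\in P_{n}^{+}$, and define $h_{r}$ by
\begin{equation}
\sum_{r\geq0}h_{r}t^{r}=\prod_{i=1}^{n}\frac{1}{(1-tx_{i})(1-tx_{i}^{-1})}. \label{hr}
\end{equation}
Since $\langle x^{\eta}F,G\rangle=\langle F,x^{-\eta}G\rangle$ and $h_{r}$ is unchanged when all the $x_{i}$ are inverted, we have
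\begin{equation}
\langle h_{r}F,G\rangle=\langle F,h_{r}G\rangle. \label{adj}
\end{equation}
The next fact is well known. We include its proof for completeness.

\begin{lemma}
\label{lem_row}We have $h_{r}=s_{(r)_{n}}$.
\end{lemma}

\begin{proof}
Take a symplectic basis $y_{i},z_{i}$ of $\mathbb{C}^{2n}$ with weights $\varepsilon_{i},-\varepsilon_{i}$. Then $h_{r}$ is the character of the module $S^{r}(\mathbb{C}^{2n})$ of homogeneous polynomials of degree $r$ in the $y_{i},z_{i}$. The root vectors for $2\varepsilon_{i}$ act as $y_{i}\partial_{z_{i}}$, so a highest weight vector involves no $z_{i}$. Those for $\varepsilon_{n}-\varepsilon_{i}$, $i<n$, act as $y_{n}\partial_{y_{i}}-z_{i}\partial_{z_{n}}$, so it is a multiple of $y_{n}^{r}$. By complete reducibility $S^{r}(\mathbb{C}^{2n})\simeq V((r)_{n})$.
\end{proof}

Let $B(\lambda)$ be the crystal graph of $V(\lambda)$. As in \cite{L1}, a sum over $\lambda\in B(\gamma)\otimes B((r)_{n})$ runs over the highest weights of the connected components of this crystal, counted with multiplicity. These are the highest weights of the irreducible components of $V(\gamma)\otimes V((r)_{n})$ (see \cite{Ka}), so the meaning of the notation is just that $s_{\gamma}s_{(r)_{n}}=\sum_{\lambda}s_{\lambda}$. Multiplying by $a_{\rho}$ and using Lemma \ref{lem_row}, we get
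\begin{equation}
h_{r}a_{\gamma+\rho}=\sum_{\lambda\in B(\gamma)\otimes B((r)_{n})}a_{\lambda+\rho}\qquad(\gamma\in P_{n}^{+}). \label{tens}
\end{equation}

\section{Morris type recurrence formula\label{sec_morris}}

From now on $n\geq2$. We write $\rho^{\prime},\Delta^{\prime},a_{\beta}^{\prime},h_{r}^{\prime}$ for the objects of rank $n-1$, in the variables $x_{1},\ldots,x_{n-1}$. For $k\in\mathbb{Z}$ and $\beta\in P_{n-1}$, $(k,\beta)$ is the weight of $P_{n}$ with first coordinate $k$. Thus $\rho=(n,\rho^{\prime})$, and $W_{n-1}$ is the subgroup of $W_{n}$ acting on the last $n-1$ coordinates.

\subsection{Recurrence formula}

\begin{theorem}
[Lecouvey \cite{L1}]\label{th_morris}For every $\mu=(\mu_{n},\mu^{\prime})\in P_{n}^{+}$,
\[
Q_{\mu}=\sum_{\gamma\in P_{n-1}^{+}}\ \sum_{r,m\geq0}q^{r+m}\sum_{\lambda\in B(\gamma)\otimes B((r)_{n-1})}K_{\lambda,\mu^{\prime}}(q)\,s_{(\mu_{n}+r+2m,\gamma)}.
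\]
\end{theorem}

\begin{proof}
The roots of $R_{n}^{+}$ outside $R_{n-1}^{+}$ are $2\varepsilon_{n}$ and the $\varepsilon_{n}\pm\varepsilon_{i}$ with $i<n$. Hence (\ref{hr}), in rank $n-1$ and with $t=qx_{n}$, gives
\[
\Delta=\Delta^{\prime}\sum_{r,m\geq0}q^{r+m}x_{n}^{r+2m}h_{r}^{\prime}.
\]
Put $F=x^{\mu^{\prime}+\rho^{\prime}}\Delta^{\prime}\in\mathbb{A}_{n-1}$ and substitute in (\ref{def}):
\begin{align*}
Q_{\mu}  &  =\sum_{r,m\geq0}q^{r+m}\sum_{\beta\in P_{n-1}}\langle h_{r}^{\prime}F,x^{\beta}\rangle\,s_{(\mu_{n}+r+2m,\,\beta-\rho^{\prime})}\\
&  =\sum_{r,m\geq0}q^{r+m}\sum_{\gamma\in P_{n-1}^{+}}\langle h_{r}^{\prime}F,a_{\gamma+\rho^{\prime}}^{\prime}\rangle\,s_{(\mu_{n}+r+2m,\,\gamma)}.
\end{align*}
The second equality is Lemma \ref{lem_orbit} in rank $n-1$. It applies because, for fixed $k$, $s_{(k,\beta-\rho^{\prime})}=a_{(k+n,\beta)}/a_{\rho}$ is alternating in $\beta$ under $W_{n-1}$. Finally (\ref{adj}), (\ref{tens}) and (\ref{def}), in this order and in rank $n-1$, give
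\[
\langle h_{r}^{\prime}F,a_{\gamma+\rho^{\prime}}^{\prime}\rangle=\langle F,h_{r}^{\prime}a_{\gamma+\rho^{\prime}}^{\prime}\rangle=\sum_{\lambda}\langle F,a_{\lambda+\rho^{\prime}}^{\prime}\rangle=\sum_{\lambda}K_{\lambda,\mu^{\prime}}(q),
\]
where $\lambda$ runs over $B(\gamma)\otimes B((r)_{n-1})$.
\end{proof}

\noindent\textbf{Remarks:}

\noindent$\mathrm{(i):}$ The dominance of $\mu$ was not used. With the same definitions of $K_{\lambda,\mu}(q)$ and $Q_{\mu}$, the theorem holds for all $\mu\in P_{n}$.

\noindent$\mathrm{(ii):}$ The index $m$ counts the uses of the long root $2\varepsilon_{n}$. If the long roots are given their own parameter $u$ in $\Delta$, the same proof gives the recurrence with $q^{r}u^{m}$ in place of $q^{r+m}$.

\subsection{The recurrence for the polynomials $K_{\nu,\mu}(q)$}

The theorem is usually applied through its coefficients, so we record the resulting formula (compare \cite[\S 4.2]{L3}). Its last assertion is Corollary 3.2.2 of \cite{L1}.

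\begin{corollary}
Let $\nu,\mu\in P_{n}^{+}$. For $i=1,\ldots,n$ put $l_{i}=\nu_{i}-\mu_{n}-(n-i)$ and $\nu^{(i)}=(\nu_{n}+1,\ldots,\nu_{i+1}+1,\nu_{i-1},\ldots,\nu_{1})\in P_{n-1}^{+}$. Then
\[
K_{\nu,\mu}(q)=\sum_{i=1}^{n}(-1)^{n-i}\sum_{\substack{r,m\geq0\\r+2m=l_{i}}}q^{r+m}\sum_{\lambda\in B(\nu^{(i)})\otimes B((r)_{n-1})}K_{\lambda,\mu^{\prime}}(q).
\]
If $\mu_{n}\geq\nu_{n-1}$, only the term $i=n$ contributes.
\end{corollary}

\begin{proof}
Lemma \ref{lem_orbit} with $f_{\beta}=s_{\beta-\rho}$ turns (\ref{def}) into $Q_{\mu}=\sum_{\nu\in P_{n}^{+}}K_{\nu,\mu}(q)s_{\nu}$. So we need the coefficient of $s_{\nu}$ in Theorem \ref{th_morris}. For $k\geq0$ and $\gamma\in P_{n-1}^{+}$, the coordinates of $(k,\gamma)+\rho$ are positive and the last $n-1$ of them strictly decrease. Hence $s_{\nu}$ occurs in $s_{(k,\gamma)}$ exactly when $(k,\gamma)+\rho$ is obtained from $\nu+\rho$ by moving some coordinate $\nu_{i}+i$ to the front, and its coefficient is then $(-1)^{n-i}$. For $k=\mu_{n}+r+2m$ this means $\gamma=\nu^{(i)}$ and $r+2m=l_{i}$. When $\mu_{n}\geq\nu_{n-1}$ we have $l_{i}<0$ for all $i<n$.
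\end{proof}

\begin{example}
Take $n=2$, $\nu=(2,2)$ and $\mu=(0,0)$. Then $l_{2}=2$, $\nu^{(2)}=(2)$, $l_{1}=1$ and $\nu^{(1)}=(3)$. In rank one $K_{(2j),(0)}(q)=q^{j}$, and the Clebsch-Gordan rule gives
\[
K_{\nu,\mu}(q)=q^{2}(q^{2}+q+1)+q\cdot q-q(q^{2}+q)=q^{4}+q^{2}.
\]
\end{example}

\end{document}
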